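\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\D}{{\mathsf{D}}}

\title{An upper bound theorem for unions of pseudo-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kedem, Livne, Pach and Sharir proved in 1986 that the boundary of the union of
$n$ pseudo-disks in the plane has at most $6n-12$ vertices. We determine the
corresponding maximum in every dimension. For $n$ pseudo-balls in $\R^d$, it
equals $d+1$ times the number of facets of the cyclic $(d+1)$-polytope with $n$
vertices. In particular, the union has complexity $O(n^{\lceil d/2\rceil})$, as
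for Euclidean balls. As a consequence, the space of hyperplane transversals to a
separated family of $n$ convex bodies in $\R^d$ has complexity
$O(n^{\lceil d/2\rceil})$, which is tight for even $d$. This improves the bound
$O(n^{d-1})$ of Cappell, Goodman, Pach, Pollack, Sharir and Wenger for all
$d\geq 4$.
\end{abstract}

\section{Introduction}

Let $d\geq 2$ and let $B_1,\dots,B_n\subseteq\R^d$ be closed topological
$d$-balls with smooth boundaries $S_1,\dots,S_n$. We assume general position: at
every point, the normals of those $S_i$ that contain it are linearly independent.
We call $B_1,\dots,B_n$ a family of \emph{pseudo-balls} if the intersection of
any $j\geq 1$ of the boundaries is either empty or homeomorphic to $S^{d-j}$.
A \emph{vertex} of the union $B_1\cup\dots\cup B_n$ is a point of its boundary
that lies on $d$ of the spheres $S_i$. A \emph{hole} is a connected component of
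the complement of the union, the unbounded one included. The \emph{complexity} of
the union is the number of its faces of all dimensions. (Faces are defined in
Section~\ref{s:union}.)

For $d=2$ these are the pseudo-disks, and Kedem, Livne, Pach and
Sharir~\cite{klps86} showed that their union has at most $6n-12$ vertices if
$n\geq3$. In $\R^d$, one can apply this theorem on each $2$-sphere formed by $d-2$
of the boundaries, which gives $O(n^{d-1})$ vertices. As far as we know, no better
bound was available. For Euclidean balls, on the other hand, the lifting to
halfspaces in $\R^{d+1}$ gives $O(n^{\lceil d/2\rceil})$; see the
survey~\cite{aps08}. The two bounds differ for all $d\geq4$.

We close this gap, and we find the exact maximum. Let
\[
  u_d(n):=\binom{n-\lfloor d/2\rfloor-1}{\lceil d/2\rceil}
        +\binom{n-\lceil d/2\rceil-1}{\lfloor d/2\rfloor}
\]
be the number of facets of the cyclic $(d+1)$-polytope $C(n,d+1)$ with $n$
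vertices. (All asymptotic bounds in this paper are for fixed $d$.)

\begin{theorem}
\label{t:union_intro}
  Let $d\geq 2$ and $n\geq d+2$. The union of $n$ pseudo-balls in $\R^d$ has at
  most $(d+1)u_d(n)$ vertices and at most $u_d(n)$ holes, and its complexity is
  $O(n^{\lceil d/2\rceil})$. For all such $d$ and $n$, some family has exactly
  $(d+1)u_d(n)$ vertices and exactly $u_d(n)$ holes.
\end{theorem}

For $d=2,3,4$, the maximum number of vertices is thus $6n-12$, $2n(n-3)$ and
$5(n-3)(n-4)$, respectively.

Our second result concerns hyperplane transversals, that is, hyperplanes meeting
all members of a given family. A family of at least $d$ convex sets in $\R^d$ is
\emph{separated} if no $(d-2)$-flat meets $d$ of them. An oriented hyperplane
transversal to such a family assigns an orientation to each ordered $d$-tuple of
distinct members; this assignment is its \emph{order type}. Cappell, Goodman, Pach,
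Pollack, Sharir and Wenger~\cite{cgppsw94} proved that there are $O(n^{d-1})$ such
order types, and that the space of transversals to a separated family of strictly
convex bodies has complexity $O(n^{d-1})$. We improve both bounds for $d\geq 4$.
We call a convex body \emph{smooth} if its support function is smooth away from the
origin.

\begin{theorem}
\label{t:transversals_intro}
  Let $\CC$ be a separated family of $n\geq d\geq 2$ convex sets in $\R^d$.
  \begin{enumerate}[(i)]
  \item The oriented hyperplane transversals to $\CC$ have at most
    $u_d(2n)=O(n^{\lceil d/2\rceil})$ order types.
  \item Assume that the members of $\CC$ are smooth convex bodies and that no
    hyperplane is tangent to $d+1$ of them. Then at most $(d+1)u_d(2n)$ oriented
    transversals are tangent to $d$ members, and the space of transversals has
    complexity $O(n^{\lceil d/2\rceil})$. There are such families with
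    $\Omega(n^{\lfloor d/2\rfloor})$ transversals tangent to $d$ members.
  \end{enumerate}
\end{theorem}

\paragraph{Remarks.}
The upper bounds in Theorem~\ref{t:union_intro} only need the intersections of the
boundaries to be mod~$2$ homology spheres. The proof also treats the inside and the
outside of a pseudo-ball symmetrically. Hence the same bounds hold for the
intersection of pseudo-balls, or for any other choice of a side of each $S_i$; see
Theorem~\ref{t:system}.

Order types come in opposite pairs. For $d=2$, Theorem~\ref{t:transversals_intro}(i)
therefore gives the sharp bound $2n-2$ of Edelsbrunner and Sharir~\cite{es90} on the
number of geometric permutations. We do not claim that~(i) is sharp for $d\geq3$.
Part~(ii) is asymptotically tight for even $d$, while for odd $d$ it leaves a gap
of a factor of $n$.

\paragraph{Motivation and background.}
The complexity of unions governs many problems in motion planning, range searching
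and geometric covering, and pseudo-disks are the basic example in which a
topological condition forces it to be small~\cite{aps08}. In higher dimensions, the
Upper Bound Theorem for spheres~\cite{stanley75} does not apply directly. The
complement of the union can be disconnected, its faces need not be balls, and one
$S_i$ can contribute many faces.

In the plane, linear bounds for pseudo-disks are often proved by drawing an
auxiliary graph and applying the Hanani--Tutte theorem; see, for
example,~\cite{keszegh20}. We follow this pattern. Our main step is to show that a
van Kampen-type obstruction vanishes for the simplicial complex recording which
spheres meet on the boundary of the union. We construct a chain map instead of a
drawing, a technique used by Wagner~\cite{wagner11} and by Goaoc et
al.~\cite{gpptw17}.

It then remains to pass from the obstruction to face numbers. This is the subject
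of a conjecture of Kalai and Sarkaria; see~\cite{kalai02}.
Adiprasito~\cite{adiprasito18} proved that $f_k\leq(k+2)f_{k-1}$ for complexes PL
embedded in $\R^{2k}$. The recent preprint~\cite{links26} extends this to
complexes with vanishing mod~$2$ van Kampen class, using the anisotropy method of
Papadakis and Petrotou~\cite{pp20}. We need a version for deleted joins with exact
numbers (Proposition~\ref{p:faces}). We prove it in full in
Section~\ref{s:stress}, but the method of that section comes from these works.

\section{Proof of Theorem~\ref{t:union_intro}}
\label{s:union}

Homology and cohomology have coefficients in $\F_2$ unless stated otherwise. A space
is \emph{acyclic} if it is nonempty and its reduced homology vanishes.

\paragraph{Spherical systems.}
It is convenient to replace the balls with functions. A \emph{spherical system}
$(M;g_1,\dots,g_n)$ consists of a closed smooth $m$-manifold $M$ with the homology of
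$S^m$, where $m\geq0$, and of smooth functions $g_i\colon M\to\R$ such that
\begin{enumerate}
\item[(S1)] at every point of $M$, the differentials of the functions vanishing
  there are linearly independent;
\item[(S2)] for every $J\subseteq[n]$, the set
  $M_J:=\{x\in M\colon g_i(x)=0\text{ for }i\in J\}$ is empty or has the homology of
  $S^{m-|J|}$.
\end{enumerate}
A spherical system remains one if we omit a function, change the sign of a function,
or restrict the other functions to a nonempty $M_{\{j\}}$. Pseudo-balls give a
spherical system on $S^d=\R^d\cup\{\infty\}$: take $g_i$ positive inside $B_i$,
negative outside, and with regular value $0$.

The following lemma is where the pseudo-ball condition does its work.

\begin{lemma}
\label{l:opposite}
  Let $(M;g_1,\dots,g_r)$ be a spherical system with $r\geq1$. Let $P$ be the set
  where all $g_i$ are positive, and $N$ the set where all $g_i$ are negative. If both
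  $P$ and $N$ are nonempty, then both are acyclic.
\end{lemma}

\begin{proof}
  If $m=0$, then $M$ consists of two points, one forming $P$ and the other $N$. For
  $m\geq1$ we use induction on $r$, for all $m$ at once. If $r=1$, then $M_{\{1\}}$ is
  nonempty because $M$ is connected. By (S2) and Alexander duality, its complement has
  two components, both acyclic. These are $P$ and $N$.

  Let $r\geq2$. We first show that $P$ is acyclic if and only if $N$ is. Put
  $A_i:=\{g_i>0\}$. By induction, the intersection of any nonempty proper subfamily of
  $A_1,\dots,A_r$ is acyclic. Repeated use of the Mayer--Vietoris sequence then gives
  \[
    \tilde H_q(P)\cong\tilde H_{q+r-1}(A_1\cup\dots\cup A_r)
    \qquad\text{for all integers }q.
  \]
  By Alexander duality, the union is acyclic if and only if its complement
  $\{g_1\leq0,\dots,g_r\leq0\}$ is. By (S1), this complement is a compact manifold with
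  corners, so it is homotopy equivalent to its interior $N$. This proves the
  equivalence.

  Now define $P'$ and $N'$ like $P$ and $N$, but using only $g_1,\dots,g_{r-1}$. They
  are acyclic by induction, and in particular connected. Let $Z:=\{g_r=0\}$. If $Z$
  misses $P'$, then $P=P'$. If $Z$ misses $N'$, then $N=N'$. In both cases we are done
  by the equivalence above.

  If $Z$ meets both $P'$ and $N'$, the induction hypothesis applies to
  $(Z;g_1,\dots,g_{r-1})$ and shows that $Z\cap P'$ is acyclic. Thus the acyclic
  manifold $P'$ is cut by an acyclic hypersurface into the parts $P'\cap\{g_r\geq0\}$
  and $P'\cap\{g_r\leq0\}$. By the Mayer--Vietoris sequence, both parts are acyclic. The
  first one is a manifold with boundary whose interior is $P$. Hence $P$ is acyclic,
  and so is $N$.
\end{proof}

\paragraph{The boundary complex.}
Fix a spherical system $(S^d;g_1,\dots,g_n)$ with $d\geq2$. Let $X$ be the set where
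all $g_i\leq0$. We assume that $X\neq\emptyset$, since otherwise there is nothing to
count. For $J\subseteq[n]$ put
\[
  X_J:=\{x\in S^d\colon g_i(x)=0\text{ for }i\in J,\ \ g_i(x)<0\text{ for }i\notin J\}.
\]
The \emph{faces} of the system are the connected components of the sets $X_J$, and its
\emph{complexity} is the number of faces. The faces with $J=\emptyset$ are the
\emph{holes}, and those with $|J|=d$ are the \emph{vertices}.

By (S1), the functions $g_i$ with $i\in J$ can be taken as some of the local
coordinates near a point of $X_J$. Consequently, distinct holes have disjoint
closures, the closure of a face is a union of faces, and a face in $X_J$ lies in the
closure of exactly $2^{|J|}$ faces. For the same reason,
\[
  K:=\{J\subseteq[n]\colon X_J\neq\emptyset\}
\]
is closed under taking subsets. We call this simplicial complex the \emph{boundary
complex}. For disjoint $\alpha,\beta\subseteq[n]$, let
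\[
  O(\alpha,\beta):=\{x\in S^d\colon g_i(x)>0\text{ for }i\in\alpha,\ \
  g_i(x)<0\text{ for }i\in\beta\}.
\]

\begin{observation}
\label{o:acyclic}
  If $\alpha,\beta\in K$ are disjoint and not both empty, then $O(\alpha,\beta)$ is
  acyclic.
\end{observation}

\begin{proof}
  By (S1), a point of $X_\alpha$ can be perturbed into $O(\alpha,\beta)$, and a point
  of $X_\beta$ can be perturbed into $O(\beta,\alpha)$. Apply Lemma~\ref{l:opposite} to
  the functions $g_i$ for $i\in\alpha$ and $-g_i$ for $i\in\beta$.
\end{proof}

\paragraph{Deleted joins.}
Let $\Gamma$ be a simplicial complex on a linearly ordered ground set; some elements
of the ground set may fail to be vertices. The \emph{deleted join} $\Gamma_\Delta$ has
the simplices
\[
  \alpha\uplus\beta:=\{+i\colon i\in\alpha\}\cup\{-i\colon i\in\beta\},
  \qquad \alpha,\beta\in\Gamma,\quad\alpha\cap\beta=\emptyset.
\]
It is a subcomplex of the boundary of a cross-polytope, and reversing all signs is a
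free involution on it.

For a complex or manifold $Y$ with a free involution $\nu$, let $w\in H^1(Y/\nu)$ be the
Stiefel--Whitney class of the double cover. We use the standard description of its
powers as Smith classes; see~\cite{wu65}. Identify the cochains of $Y/\nu$ with the
invariant cochains of $Y$. There are cochains $c_m\in C^m(Y)$ such that
\begin{equation}
\label{e:smith}
  (1+\nu)c_0=1,\qquad (1+\nu)c_{m+1}=\delta c_m\quad\text{for }m\geq0,
\end{equation}
and for any such choice, $(1+\nu)c_m$ represents $w^m$.

For a deleted join there is an explicit choice, going back to Ky Fan~\cite{fan52}. Call
$\alpha\uplus\beta$ \emph{alternating} if its signs alternate when read in the order of
the ground set. Let $c_m$ be the indicator function of the alternating $m$-simplices
that start with a plus. An alternating $(m+1)$-simplex has exactly one such facet, and
any other $(m+1)$-simplex has zero or two. So~\eqref{e:smith} holds, and we obtain the
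following two facts.
\begin{enumerate}
\item[(A1)] The class $w^m$ is represented by the indicator function of the orbits of
  alternating $m$-simplices.
\item[(A2)] For $m\geq1$, the indicator function of all alternating $m$-simplices is a
  coboundary in $\Gamma_\Delta$ itself, namely $\delta c_{m-1}$.
\end{enumerate}

\begin{lemma}
\label{l:index}
  If $K$ is the boundary complex of a spherical system on $S^d$, then $w^{d+1}=0$ for
  $K_\Delta$.
\end{lemma}

\begin{proof}
  Let $W:=\{(x,y)\in S^d\times S^d\colon x\neq y\}$, with the involution exchanging $x$
  and $y$. For a nonempty simplex $s=\alpha\uplus\beta$ of $K_\Delta$, put
  \[
    W(s):=O(\alpha,\beta)\times O(\beta,\alpha).
  \]
  The two factors are disjoint, so $W(s)\subseteq W$. By Observation~\ref{o:acyclic},
  $W(s)$ is acyclic. Moreover, $W(\nu s)=\nu W(s)$, and $s\subseteq s'$ implies
  $W(s)\supseteq W(s')$.

  To a simplex $s_0\subset\dots\subset s_m$ of the barycentric subdivision of $K_\Delta$,
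  we assign the carrier $W(s_0)$. It contains the carriers of all faces of this
  simplex. We now build an equivariant chain map from the subdivision to the singular
  chains of $W$, one orbit of simplices at a time and in the order of increasing
  dimension. A vertex is sent to a point of its carrier. For a simplex of positive
  dimension, the image of its boundary is a reduced cycle in its carrier, and we send
  the simplex to a chain filling this cycle in the carrier. The image of the other
  simplex of the orbit is given by equivariance.

  We compose this chain map with the equivariant map $W\to S^d$,
  $(x,y)\mapsto(x-y)/\|x-y\|$, where $S^d$ has the antipodal involution. The composition
  sends vertices to points, so it pulls back a sequence satisfying~\eqref{e:smith} to
  another such sequence. Hence it pulls back $w^{d+1}$ to $w^{d+1}$. Since
  $H^{d+1}(\R P^d)=0$, the lemma follows.
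\end{proof}

As usual, $f_{j-1}$ denotes the number of simplices with $j$ vertices. We postpone the
proof of the next statement to Section~\ref{s:stress}.

\begin{proposition}
\label{p:faces}
  Let $K$ be a simplicial complex on $[n]$, where $n\geq d+2$. If $w^{d+1}=0$ for
  $K_\Delta$, then $f_{j-1}(K)\leq f_{j-1}(C(n,d+1))$ for $1\leq j\leq d+1$.
\end{proposition}

\paragraph{Holes.}
We bound the number of holes by charging them to vertices.

\begin{lemma}
\label{l:holes}
  If a spherical system on $S^d$ has at least two holes, then the closure of every hole
  contains at least $d+1$ vertices.
\end{lemma}

\begin{proof}
  Triangulate $S^d$ so that all sets $\{g_i\geq0\}$ and $\{g_i\leq0\}$ are subcomplexes.
  Let $H$ be a hole. For $J\subseteq[n]$, the set $F_J:=\overline H\cap M_J$ is empty or
  a compact $(d-|J|)$-manifold with corners. Regarding these sets as mod~$2$ chains, we
  have
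  \[
    \partial F_J=\sum_{i\notin J}F_{J\cup\{i\}}.
  \]
  Call a $d$-element set $J$ \emph{odd} if $F_J$ consists of an odd number of points.
  The boundary of a $1$-chain has an even number of points, so every $(d-1)$-element
  set lies in an even number of odd sets. If there is an odd set $J$, then each of its
  $d$ subsets of size $d-1$ lies in another odd set, and these odd sets are distinct.
  This gives $d+1$ vertices in $\overline H$.

  Suppose that there is no odd set. For nonempty $J$, let $B_J$ be the set where
  $g_i\geq0$ for all $i\in J$. By downward induction on $|J|$, we find
  $(d-|J|+1)$-chains $b_J$ in $B_J$ such that
  \begin{equation}
  \label{e:fill}
    \partial b_J=F_J+\sum_{i\notin J}b_{J\cup\{i\}}.
  \end{equation}
  If $F_J$ is empty, we set $b_J:=0$; the same then happens for all supersets of $J$.
  Otherwise $J\in K$, and $B_J$ is homotopy equivalent to $O(J,\emptyset)$, hence
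  acyclic. It suffices to check that the right-hand side of~\eqref{e:fill}, which lies
  in $B_J$, is a reduced cycle. For $|J|=d$ this holds because $J$ is not odd. For
  $|J|<d$, every term $F_{J\cup\{i\}}$ and every term $b_{J\cup\{i,l\}}$ appears twice in
  its boundary.

  The same cancellation shows that $F_\emptyset+\sum_i b_{\{i\}}$ is a $d$-cycle of $S^d$.
  It contains the $d$-simplices of $\overline H$, but no $d$-simplex in the closure of
  another hole. This is impossible, since the only nonzero $d$-cycle is the whole
  sphere.
\end{proof}

\paragraph{Construction for Theorem~\ref{t:union_intro}.}
For the lower bound, we use caps on the boundary of a suitable convex body.

\begin{lemma}
\label{l:construction}
  For $n\geq d+2$, there are $n$ pseudo-balls in $\R^d$ whose union has at least
  $(d+1)u_d(n)$ vertices and at least $u_d(n)$ holes.
\end{lemma}

\begin{proof}
  Let $P=\{x\in\R^{d+1}\colon\ell_i(x)\leq1\text{ for }i\in[n]\}$ be a simple polytope dual
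  to $C(n,d+1)$, where the $\ell_i$ are linear and the hyperplanes $\{\ell_i=1\}$ are in
  general position. It has $u_d(n)$ vertices and $(d+1)u_d(n)/2$ edges. The convex hull
  of the origin and the midpoints of all edges contains no vertex of $P$. Choose a convex
  body $\Omega$ with smooth boundary that contains this convex hull in its interior and
  still contains no vertex of $P$. After a slight dilation of $\Omega$, every
  intersection of some of the hyperplanes either misses $\Omega$ or meets its interior.
  In the latter case it meets $\partial\Omega$ transversally in a sphere, or not at all if
  it is a point.

  Thus the caps $\partial\Omega\cap\{\ell_i\geq1\}$ are pseudo-balls in
  $\partial\Omega\cong S^d$. Every edge of $P$ crosses $\partial\Omega$ twice, which gives
  $(d+1)u_d(n)$ vertices of their union.

  For a vertex $v$ of $P$, let $\lambda_v$ be the affine function that equals $1$ at $v$
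  and $0$ at its $d+1$ neighbors. The polytope $P$ lies in the cone spanned by the edges
  at $v$. Hence $P\cap\{\lambda_v\geq0\}$ is the simplex spanned by $v$ and its neighbors,
  and $P\cap\{\lambda_v=\frac12\}$ is the convex hull of the midpoints of these edges.
  The latter set misses $\partial\Omega$, while the edges at $v$ cross $\partial\Omega$ at
  points with $\lambda_v>\frac12$. So $P\cap\{\lambda_v>\frac12\}$ contains a hole. As
  $\lambda_v\leq0$ at all other vertices, a convex combination of the vertices with
  $\lambda_v>\frac12$ gives weight more than $\frac12$ to $v$. Therefore these holes are
  distinct for distinct $v$. Finally, we remove a point of one hole and identify the rest
  of $\partial\Omega$ with $\R^d$.
\end{proof}

Together with Lemma~\ref{l:construction}, the next theorem completes the proof of
Theorem~\ref{t:union_intro}.

\begin{theorem}
\label{t:system}
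  Let $d\geq2$ and $n\geq d+2$. A spherical system of $n$ functions on $S^d$ has at most
  $(d+1)u_d(n)$ vertices, at most $u_d(n)$ holes, and $O(n^{\lceil d/2\rceil})$ faces.
\end{theorem}

\begin{proof}
  Let $K$ be the boundary complex. By (S2), each $J\in K$ with $|J|=d$ accounts for at
  most two vertices. By Lemma~\ref{l:index} and Proposition~\ref{p:faces}, the number of
  vertices is therefore at most
  \[
    2f_{d-1}(K)\leq2f_{d-1}(C(n,d+1))=(d+1)u_d(n).
  \]
  Distinct holes have disjoint closures, so Lemma~\ref{l:holes} gives the bound on holes.

  Given any face, take a face of the least dimension in its closure. This face is closed,
  so it is a connected component of $M_J$ for some $J\in K$. There are at most $2|K|$ such
  components, and each lies in the closure of at most $2^d$ faces. Hence there are at most
  $2^{d+1}|K|$ faces, and $|K|=O(n^{\lceil d/2\rceil})$ by Proposition~\ref{p:faces}.
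\end{proof}

\section{Generic stresses---proof of Proposition~\ref{p:faces}}
\label{s:stress}

Let $\F$ be the field of rational functions over $\F_2$ in countably many indeterminates.
For a complex $\Gamma$ on $[N]$, the face ring $\F[\Gamma]$ is the quotient of
$\F[x_1,\dots,x_N]$ by the monomials whose support is not in $\Gamma$. We write
$x_\sigma:=\prod_{i\in\sigma}x_i$, and $R_j$ for the degree $j$ part of a graded ring $R$.
Linear forms are \emph{generic} if all their coefficients are distinct indeterminates. We
begin with a standard fact, familiar from algebraic shifting~\cite{kalai02}.

\begin{lemma}
\label{l:squarefree}
  Let $1\leq j\leq N$, and let $\theta_1,\dots,\theta_{j-1}$ be generic linear forms. Then
  the monomials $x_\sigma$ with $\sigma\in\Gamma$ and $|\sigma|=j$ form a basis of
  $(\F[\Gamma]/(\theta_1,\dots,\theta_{j-1}))_j$.
\end{lemma}

\begin{proof}
  We first work in the polynomial ring modulo the forms. Consider a monomial of degree
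  $j$ with support $I$ that is divisible by $x_i^2$. Since $|I|\leq j-1$, some linear
  combination of the forms expresses $x_i$ in terms of the variables $x_l$ with
  $l\notin I$. Substituting this for one factor $x_i$ strictly enlarges the support. Hence
  every monomial of degree $j$ with support $I$ is a combination of monomials $x_\sigma$
  with $\sigma\supseteq I$.

  The degree $j$ part of a polynomial ring in $N-j+1$ variables has dimension $\binom Nj$,
  so the $x_\sigma$ with $|\sigma|=j$ form its basis. By the previous paragraph, the image
  of the ideal defining $\F[\Gamma]$ is spanned in degree $j$ by those with
  $\sigma\notin\Gamma$.
\end{proof}

The next lemma says that a generic stress, in the sense of Lee~\cite{lee96}, is detected by
a power of $w$. For the van Kampen class, a statement of this kind is in~\cite{links26}.
The idea of differentiating a quadratic expression in characteristic $2$ until a square
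remains is from~\cite{pp20}.

\begin{lemma}
\label{l:stress}
  Let $1\leq r\leq N$, and let $\theta_1,\dots,\theta_{2r}$ be generic linear forms. If
  $w^{2r-1}=0$ for $\Gamma_\Delta$, then $(\F[\Gamma]/(\theta_1,\dots,\theta_{2r}))_r=0$.
\end{lemma}

\begin{proof}
  Suppose that there is a nonzero linear functional $\varphi$ on this space. For an
  $r$-element set $\sigma\subseteq[N]$, put $\omega_\sigma:=\varphi(x_\sigma)$. Then
  $\omega_\sigma=0$ for $\sigma\notin\Gamma$. By Lemma~\ref{l:squarefree}, there is a set
  $\gamma=\{i_1,\dots,i_r\}$ with $\omega_\gamma\neq0$.

  Write $\theta_a=\sum_it_{i,a}x_i$ and $p_i:=(t_{i,1},\dots,t_{i,2r})\in\F^{2r}$. Let
  $e_1,\dots,e_{2r}$ be the standard basis. The exterior algebra of $\F^{2r}$ is
  commutative, as the characteristic is $2$. We identify its top degree with $\F$ and put
  $p_\sigma:=\bigwedge_{i\in\sigma}p_i$. For every $(r-1)$-element set $\rho$, the equations
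  $\varphi(x_\rho\theta_a)=0$ say that $\sum_i\varphi(x_\rho x_i)p_i=0$. Taking the wedge
  product with $p_\rho$, we get
  \begin{equation}
  \label{e:stress}
    \sum_{\sigma\supset\rho,\ |\sigma|=r}\omega_\sigma p_\sigma=0.
  \end{equation}

  For $0\leq s\leq r$, let $\gamma_s:=\{i_1,\dots,i_s\}$. For $(r-s)$-element sets
  $\alpha\subseteq[N]\setminus\gamma_s$ and for $u,u'\in\bigwedge^{r-s}\F^{2r}$, put
  \[
    v^s_\alpha:=\omega_{\gamma_s\cup\alpha}\,p_\alpha,\qquad
    \langle u,u'\rangle_s:=e_1\wedge\dots\wedge e_s\wedge p_{\gamma_s}\wedge u\wedge u'\in\F.
  \]
  This bilinear form is symmetric. For $s<r$ define
  \[
    Q_s:=\sum_{\{\alpha,\beta\}}\langle v^s_\alpha,v^s_\beta\rangle_s,
  \]
  where the sum is over unordered pairs of disjoint $(r-s)$-element subsets of
  $[N]\setminus\gamma_s$ such that $\alpha\uplus\beta$ is alternating. Finally, let
  \[
    Q_r:=\langle v^r_\emptyset,v^r_\emptyset\rangle_r
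    =\omega_\gamma^2\; e_1\wedge\dots\wedge e_r\wedge p_\gamma\neq0.
  \]

  We first observe that $Q_0=0$. Consider the chain
  $\sum\langle v^0_\sigma,v^0_\tau\rangle_0\,(\sigma\uplus\tau)$ in $\Gamma_\Delta$ with
  coefficients in $\F$, where the sum is over ordered pairs of disjoint $r$-element
  simplices. The expression $\langle v^0_\sigma,v^0_\tau\rangle_0$ vanishes for all other
  pairs of $r$-element sets, so this chain is a cycle by~\eqref{e:stress}. It is invariant,
  hence it is the transfer of a cycle $z$ in $\Gamma_\Delta/\nu$. By (A1), the value of
  $w^{2r-1}$ on $z$ is $Q_0$. Thus $Q_0=0$.

  To reach a contradiction, it now suffices to prove that
  \begin{equation}
  \label{e:derivative}
    \D Q_s=Q_{s+1}\qquad\text{for }0\leq s<r,\text{ where }i:=i_{s+1}\text{ and }
    \D:=\partial/\partial t_{i,s+1}.
  \end{equation}
  We let $\D$ act coordinatewise on the exterior algebra. Then $\D p_i=e_{s+1}$, and
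  $\D p_l=0$ for $l\neq i$; in particular $\D p_{\gamma_s}=0$. For arbitrary $(r-s)$-element
  sets $\alpha,\beta\subseteq[N]\setminus\gamma_s$, possibly intersecting, put
  \[
    y(\alpha,\beta):=\langle\D v^s_\alpha,v^s_\beta\rangle_s.
  \]
  By the Leibniz rule, $\D Q_s$ is the sum of $y(\alpha,\beta)$ over the ordered disjoint
  pairs for which $\alpha\uplus\beta$ is alternating.

  For an $(r-s-1)$-element set $\rho\subseteq[N]\setminus\gamma_s$,
  equation~\eqref{e:stress} applied to $\gamma_s\cup\rho$ gives
  $\sum_{\alpha\supset\rho}p_{\gamma_s}\wedge v^s_\alpha=0$. This equation and its derivative
  imply
  \begin{equation}
  \label{e:bicycle}
    \sum_{\beta\supset\rho}y(\alpha,\beta)=0\quad\text{for every }\alpha,\qquad
    \sum_{\alpha\supset\rho}y(\alpha,\beta)=0\quad\text{for every }\beta.
  \end{equation}
  Consider the doubled ground set $1<1^*<2<2^*<\dots<N<N^*$, and let
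  $\beta^*:=\{l^*\colon l\in\beta\}$. By~\eqref{e:bicycle}, the chain
  $\sum_{\alpha,\beta}y(\alpha,\beta)\,(\alpha\uplus\beta^*)$ is a cycle of dimension
  $2(r-s)-1\geq1$ in the deleted join of the full simplex on this ground set. By (A2), the
  sum of $y(\alpha,\beta)$ over all pairs with $\alpha\uplus\beta^*$ alternating is zero. The
  disjoint pairs contribute $\D Q_s$, and therefore
  \begin{equation}
  \label{e:overlap}
    \D Q_s=\sum_{\substack{\alpha\cap\beta\neq\emptyset\\
    \alpha\uplus\beta^*\text{ alternating}}}y(\alpha,\beta).
  \end{equation}

  Now $\D v^s_\alpha$ is a multiple of $p_\alpha$, plus the term
  $\omega_{\gamma_s\cup\alpha}\,e_{s+1}\wedge p_{\alpha\setminus\{i\}}$ if $i\in\alpha$. Hence
  a summand in~\eqref{e:overlap} vanishes unless $\alpha\cap\beta=\{i\}$. In that case, with
  $\alpha':=\alpha\setminus\{i\}$ and $\beta':=\beta\setminus\{i\}$, we have
  \[
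    y(\alpha,\beta)=\langle v^{s+1}_{\alpha'},v^{s+1}_{\beta'}\rangle_{s+1}.
  \]
  If $s+1=r$, there is just one such summand, and it equals $Q_r$. Assume that $s+1<r$. The
  sign sequence of $\alpha\uplus\beta^*$ arises from that of $\alpha'\uplus\beta'$ by
  inserting two consecutive signs $+,-$ at the position of $i$. The result can alternate
  only if $\alpha'\uplus\beta'$ does. Conversely, if $\alpha'\uplus\beta'$ alternates, then
  the result alternates for exactly one of the two orderings of $\{\alpha',\beta'\}$. So the
  right-hand side of~\eqref{e:overlap} is $Q_{s+1}$. This proves~\eqref{e:derivative}.
\end{proof}

We finish as in Stanley's proof of the Upper Bound Theorem~\cite{stanley75}, with
Lemma~\ref{l:stress} in place of the Dehn--Sommerville relations.

\begin{proof}[Proof of Proposition~\ref{p:faces}]
  Let $b:=d+1$ and $R:=\F[K]$. For generic linear forms $\theta_1,\dots,\theta_b$, put
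  $h_a:=\dim(R/(\theta_1,\dots,\theta_b))_a$. Let $\mu_a:=\binom{n-b+a-1}{a}$ be the number of
  monomials of degree $a$ in $n-b$ variables. Clearly $h_a\leq\mu_a$. We claim that also
  \begin{equation}
  \label{e:upper_half}
    h_a\leq\mu_{b-a}\qquad\text{for }b/2<a\leq b.
  \end{equation}

  Fix such an $a$ and put $k:=2a-b\geq1$. Let $L$ consist of all proper subsets of a set of
  $k$ new elements, and let $\Gamma:=K*L$. Then $\Gamma_\Delta=K_\Delta*L_\Delta$. We check that
  $w^{2a-1}=0$ for $\Gamma_\Delta$. If $k=1$, then $L=\{\emptyset\}$ and this is our assumption.
  Let $k\geq2$. As a part of the cross-polytope in $\R^k$, the complex $L_\Delta$ misses the
  line spanned by $(1,\dots,1)$. Thus it maps equivariantly to $S^{k-2}$, and $w^{k-1}=0$ for
  $L_\Delta$. The join is covered by two invariant open sets that retract equivariantly to
  $K_\Delta$ and to $L_\Delta$. The class $w^b$ vanishes on the quotient of the first one, and
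  $w^{k-1}$ on the quotient of the second one. Hence their cup product $w^{b+k-1}=w^{2a-1}$ is
  zero.

  We have $\F[\Gamma]=R[y_1,\dots,y_k]/(y_1\cdots y_k)$. The span of $2a=b+k$ generic linear
  forms in the $n+k$ variables has a basis
  \[
    \eta_1,\dots,\eta_b,\ y_1-\lambda_1,\dots,y_k-\lambda_k,
  \]
  where the $\eta_i$ and $\lambda_i$ are linear forms in $x_1,\dots,x_n$. Let
  $A:=R/(\eta_1,\dots,\eta_b)$. Lemma~\ref{l:stress} with $r=a$ says that
  $(A/(\lambda_1\cdots\lambda_k))_a=0$. Consequently,
  $\dim A_a\leq\dim A_{a-k}\leq\mu_{b-a}$. The matrix of the map $(R_{a-1})^b\to R_a$ given by
  $\eta_1,\dots,\eta_b$ is a specialization of the one given by $\theta_1,\dots,\theta_b$, so
  its rank is not larger. Thus $h_a\leq\dim A_a$, which proves~\eqref{e:upper_half}.

  Let $1\leq j\leq b$. As a module over the polynomial ring in the $b-j+1$ forms
  $\theta_j,\dots,\theta_b$, the ring $R/(\theta_1,\dots,\theta_{j-1})$ has a generating set
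  with $h_a$ elements in each degree $a$. Using Lemma~\ref{l:squarefree}, we get
  \[
    f_{j-1}(K)=\dim(R/(\theta_1,\dots,\theta_{j-1}))_j
    \leq\sum_{a=0}^j\binom{b-a}{j-a}h_a
    \leq\sum_{a=0}^j\binom{b-a}{j-a}\mu_{\min(a,b-a)}.
  \]
  The numbers $\mu_{\min(a,b-a)}$ form the $h$-vector of $C(n,b)$, so the last sum is
  $f_{j-1}(C(n,b))$; see~\cite[Chapter~8]{ziegler95}.
\end{proof}

\section{Tangent hyperplanes---proof of Theorem~\ref{t:transversals_intro}}

Let $\CC=\{C_1,\dots,C_n\}$ be separated. Then points taken from at most $d$ distinct members
are always affinely independent. We regard $h=(u,c)\in S^d\subseteq\R^d\times\R$ as the affine
function $h(x)=u\cdot x+c$. Apart from the two \emph{poles}, where $u=0$, the points of $S^d$
correspond to the oriented hyperplanes. If the sets are compact, we put
\[
  g_i^+(h):=\min_{x\in C_i}h(x),\qquad g_i^-(h):=\min_{x\in C_i}(-h(x)).
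\]
The space $T$ of oriented transversals is the set where all these $2n$ functions are at most
$0$.

We call $\CC$ \emph{regular} if it is separated and satisfies the assumptions of
Theorem~\ref{t:transversals_intro}(ii). In that case the functions $g_i^\pm$ are smooth except
at the poles, where they equal $\pm1$. We tacitly smooth them near the poles without changing
their signs. The faces and the complexity of $T$ are those defined by these functions. The next
lemma is essentially the theorem of Cappell et al.~\cite{cgppsw94} on common tangents; in the
smooth case it has a short proof.

\begin{lemma}
\label{l:tangents}
  If $\CC$ is regular, then the functions $g_i^\pm$ form a spherical system on $S^d$.
\end{lemma}

\begin{proof}
  Since $C_i$ has interior points, $g_i^+$ and $g_i^-$ have no common zero. Neither do $d+1$
  functions with distinct indices. It remains to consider functions $g_i^{\varepsilon_i}$,
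  $i\in J$, where $|J|\leq d$ and the $\varepsilon_i$ are signs. Pick $q_i\in C_i$, and for
  $t\in[0,1]$ let
  \[
    g_{i,t}(h):=(1-t)g_i^{\varepsilon_i}(h)+t\varepsilon_ih(q_i).
  \]
  These functions do not vanish at the poles. Extend them positively homogeneously to
  $\R^{d+1}$. Wherever $u\neq0$, the gradient of $g_{i,t}$ is $\varepsilon_i(p_i,1)$ for some
  point $p_i\in C_i$. At a zero of $g_{i,t}$, this gradient is tangent to $S^d$ by homogeneity.
  The gradients are linearly independent because $\CC$ is separated. For $t=0$ this gives (S1).

  It also follows that the common zeros $(h,t)$ form a compact manifold whose projection to
  $[0,1]$ is a submersion. By Ehresmann's theorem, its fibers over $0$ and $1$ are
  diffeomorphic. The latter is a great sphere of dimension $d-|J|$, which gives (S2).
\end{proof}

\begin{lemma}
\label{l:regular}
  Every separated family of compact convex sets can be made regular by enlarging its members
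  arbitrarily little.
\end{lemma}

\begin{proof}
  By compactness, the family remains separated under small enlargements. We first enlarge the
  sets to smooth convex bodies. Then we add to the $i$th body a ball of small radius
  $\delta_i>0$. Normalize hyperplanes by $\|u\|=1$. A hyperplane tangent to the new bodies with
  indices in $J$ satisfies $g_i^{\varepsilon_i}(h)=\delta_i$ for $i\in J$ and some signs
  $\varepsilon_i$, where the functions refer to the bodies before adding the balls. For
  $|J|=d+1$, the smooth map $h\mapsto(g_i^{\varepsilon_i}(h))_{i\in J}$ has a $d$-dimensional
  domain, so its image has measure zero. Hence almost every choice of small radii works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transversals_intro}]
  Since $2n\geq d+2$, the upper bounds in (ii) follow from Lemma~\ref{l:tangents} and
  Theorem~\ref{t:system}.

  For (i), recall that the order type of a transversal $h$ assigns to $(i_1,\dots,i_d)$ the sign
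  of
  \[
    \det\bigl((p_{i_1},1),\dots,(p_{i_d},1),h\bigr),\qquad\text{where }p_i\in C_i\text{ and }
    h(p_i)=0.
  \]
  This determinant is never zero, so by convexity its sign does not depend on the choice of the
  points. Choose one transversal for each order type, and on it one point of each $C_i$. We
  replace $C_i$ with the convex hull of its chosen points, and then we apply
  Lemma~\ref{l:regular}. All order types survive, so we may assume that $\CC$ is regular.

  If transversals $h_k$ converge to $h$, then a subsequence of their points $p_i$ converges to
  points of the sets $C_i$ on $h$. Hence the order type is locally constant on $T$. The
  components of $T$ are the closures of the holes, and by Theorem~\ref{t:system} there are at
  most $u_d(2n)$ of them.

  It remains to prove the lower bound in (ii). Take $n>d$ points $v_1,\dots,v_n$ on the moment
  curve in $\R^d$, and call the last coordinate vertical. Any $d$ of their projections to
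  $\R^{d-1}$ are affinely independent. Their convex hull has $\Omega(n^{\lfloor d/2\rfloor})$
  facets, and after a possible reflection at least half of these are upper facets. Let $C_i$ be
  a vertical segment with lower endpoint $v_i$, whose upper endpoint lies above the hyperplanes
  of all upper facets. This family is separated. The hyperplane of an upper facet passes through
  the lower endpoints of $d$ segments, and it strictly separates the endpoints of every other
  segment.

  Parametrize the nearby hyperplanes by their heights over these $d$ lower endpoints, ranging in
  a small cube $[-\eta,\eta]^d$. Now make the family regular by Lemma~\ref{l:regular}, with an
  enlargement much smaller than $\eta$. Each of the $d$ bodies lies strictly above the hyperplane
  when the corresponding height is $-\eta$, and it has a point strictly below when the height is
  $\eta$. By the Poincar\'e--Miranda theorem, some hyperplane in the cube is tangent to all $d$
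  bodies. If $\eta$ is small enough, this hyperplane meets all the other bodies, and distinct
  facets give distinct hyperplanes.
\end{proof}

\end{document}
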